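# Stochastic flows for Lévy noise and Hölder drift: a short proof via the mean Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Song and Zhang that an SDE with Hölder drift and additive Lévy noise has a unique strong solution and generates a flow of $C^1$-diffeomorphisms. A gradient estimate bounds the mean of the Jacobian, and a discrete martingale argument turns this into bounds on all its moments. The rest is ODE theory. The proof uses no Zvonkin transform, Schauder estimate, Itô formula or stochastic integral, and it treats all $\alpha\in(0,2)$ at once. It also removes the moment condition on small jumps and gives path-by-path uniqueness.

## 1. Introduction

Let $Z$ be a Lévy process in $\mathbb R^d$ and let $b:[0,1]\times\mathbb R^d\to\mathbb R^d$ be Borel. We study

$$X_t=x+\int_s^t b_r(X_r)\,dr+Z_t-Z_s,\qquad s\le t\le 1. \tag{1}$$

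Write $[f]_\beta$ for the $\beta$-Hölder seminorm and $\|b\|_{C^\beta}=\sup_t(\|b_t\|_\infty+[b_t]_\beta)$. The main theorem of [CSZ] is the following.

**Theorem A (Chen–Song–Zhang).** *Let $Z$ have no Gaussian part and Lévy measure $\nu=\nu_0+\nu_1+\nu_2$. Here $\nu_1$, $\nu_2$, $\nu_0+\nu_1$ are Lévy measures and $\nu_0$ is a finite signed measure. Let $T_t$ be the semigroup of the Lévy process with triplet $(0,0,\nu_1)$. Let $\beta\in(0,1]$, and let $\gamma\in(0,1)$ satisfy*

$$\int_{|z|\le1}|z|^{2\gamma}\,\nu(dz)<\infty. \tag{2}$$

*Assume one of the following, for all $t\in(0,1)$ and bounded Borel $f$.*

- *(a) $\alpha\in(1,2)$, $\ \beta>\gamma+1-\alpha$, and $\|\nabla T_tf\|_\infty\le K_0t^{-1/\alpha}\|f\|_\infty$.*
- *(b) $\alpha,\bar\alpha,\delta\in(0,1]$, $\ \beta\wedge\bar\alpha>\gamma+(1-\alpha)/\delta$, and $|\nabla T_tf(x)|\le K_0\Lambda t^{(\delta\theta-1)/\alpha}$ whenever $\theta\in[0,\bar\alpha]$ and $|f(x+y)-f(x)|\le\Lambda|y|^\theta$ for all $y$.*

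*If $\|b\|_{C^\beta}<\infty$, then (1) with $s=0$ has a unique strong solution $X_t(x)$ for each $x$. These solutions form a stochastic flow of $C^1$-diffeomorphisms, $t\mapsto\nabla X_t(x)$ is continuous, and*

$$\sup_x\mathbb E\sup_{t\le1}|\nabla X_t(x)|^p\le C_p\qquad(p\ge1).$$

*The constant $C_p$ depends only on $p$, $d$, the data in the hypotheses and $\|b\|_{C^\beta}$.*

### Previous results and proofs

Theorem A extends results of Priola [P1, P2] for $\alpha\ge1$. Two methods have been used for results of this type.

**Zvonkin's transform.** The proof in [CSZ] first solves a nonlocal parabolic equation in $C^{1+\gamma}$. The cases $\alpha>1$ and $\alpha\le1$ are separate, and the latter needs a commutator estimate for the Poisson semigroup. Itô's formula then turns (1) into an SDE with multiplicative jump noise. The flow theory and a stability theorem for such SDEs complete the proof.

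Chen, Zhang and Zhao [CZZ] combine this transform with Littlewood–Paley theory. They obtain well-posedness for all non-degenerate $\alpha$-stable-like noises, including multiplicative ones, when $\beta>1-\alpha/2$. Zhao [Z] obtains flows and path-by-path uniqueness by the same route. Priola [P3] proves path-by-path uniqueness for a class of Lévy noises with a finite moment of some positive order.

**Stochastic sewing.** Butkovsky, Dareiotis and Gerencsér [BDG] avoid the transform; see also the lecture notes [B] for $\alpha>1$. They prove strong well-posedness for time-independent drifts with $\beta>(1-\alpha/2)\vee(2-2\alpha)$, under additional conditions on the generator and moments of $Z$. This excludes non-Lipschitz drifts when $\alpha\le1/2$, and their theorem does not include the flow. For fractional Brownian noise, Galeati and Gerencsér [GG] obtain flows by solving the linearised equation as a Young equation and proving exponential moment bounds for its driver.

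### What is new

We prove the following statement, which contains Theorem A.

**Theorem 1.** *Let $\alpha\in(0,2)$ and $\beta\in(1-\alpha/2,1]$. Let $L$ be the Lévy process with triplet $(0,0,\nu_1)$, and let $T_t$ be its semigroup. Suppose there are $K>0$ and $\sigma\in[0,1)$ such that, for $t\in(0,1)$ and $f\in C_b^\infty$,*

$$\|\nabla T_tf\|_\infty\le Kt^{-1/\alpha}\|f\|_\infty, \tag{H1}$$

$$|\nabla T_tf(0)|\le Kt^{-\sigma}\quad\text{if }\ |f(y)|\le|y|^\beta\wedge1\ \text{ for all }y. \tag{H2}$$

*Let $Z$ be any Lévy process whose Lévy measure $\nu$ satisfies $\nu+\mu\ge\nu_1$ for some finite measure $\mu$. Let $\|b\|_{C^\beta}\le B$. Then, on a single event of probability one:*

1. *For all $(s,x)$, equation (1) has exactly one solution $t\mapsto X_{s,t}(x)$.*
2. *Every $X_{s,t}$ is a $C^1$-diffeomorphism of $\mathbb R^d$, and $X_{r,t}\circ X_{s,r}=X_{s,t}$ for $s\le r\le t$. The derivative $\nabla X_{s,t}(x)$ is jointly continuous in $(t,x)$.*

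*Moreover, $X_{s,t}(x)$ is measurable with respect to the completion of $\sigma(Z_r-Z_s:s\le r\le t)$, and for $p\ge1$,*

$$\sup_x\mathbb E\sup_{t\le1}|\nabla X_{0,t}(x)|^p\le C\big(p,d,\alpha,\beta,\sigma,K,B,\mu(\mathbb R^d)\big). \tag{3}$$

Condition (2) is no longer needed. Uniqueness holds among all solutions, adapted or not, which is path-by-path uniqueness in the sense of Davie [D]. These improvements are by-products; the main contribution is the proof.

The idea is as follows. Put

$$\kappa=1-\frac{1-\beta}{\alpha},$$

so that $\beta>1-\alpha/2$ means exactly $\kappa>1/2$. For smooth $b$, a first-order gradient estimate gives $|\mathbb E\nabla X_{s,t}-I|\le C(t-s)^\kappa$. By the chain rule, this controls the conditional increments of the process $t\mapsto\nabla X_{s,t}(x)$. Since $\kappa>1/2$, the conditional increments control the increments themselves. Working with the Jacobian itself in this way makes the transformed SDE, Young equations and exponential moments unnecessary.

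Several devices are borrowed, and each is proved below.

- Freezing the drift along an ODE trajectory, and conditioning on an independent part of the noise, are both used in [CSZ].
- The dyadic argument in Lemma 3 is a special case of Lê's stochastic sewing [L]. Related Gronwall-type versions appear in [FHL, LL].
- Formula (5) is the classical Alekseev–Gröbner formula. Deducing path-by-path uniqueness by composing a solution with a flow follows Shaposhnikov [S].

### Notation and standard tools

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\mathbb E_r$ for conditional expectation given $\mathcal F_r=\sigma(Z_v:v\le r)$. Matrices carry the Euclidean norm. Unless stated otherwise, constants $C$ depend only on the parameters in (3). In particular, they never depend on derivatives of $b$.

Besides basic ODE theory and the Lévy–Khintchine formula, we use two textbook results.

**Burkholder's inequality** (combined with Minkowski's). For martingale differences $d_i$ in a Euclidean space and $p\ge2$,

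$$\Big\|\sum_i d_i\Big\|_p\le C_p\Big(\sum_i\|d_i\|_p^2\Big)^{1/2}. \tag{4}$$

**Kolmogorov's criterion.** Let $F$ be a continuous random field on a box in $\mathbb R^k$ with $\|F(v)-F(v')\|_p\le c|v-v'|^\varepsilon$, where $p>2k/\varepsilon$. Then $\|[F]_{\varepsilon/2}\|_p\le C'c$, where $C'$ depends only on $k,p,\varepsilon$ and the size of the box.

## 2. Theorem 1 implies Theorem A

Take $\mu=|\nu_0|$ and $K=2K_0$.

In case (a), (H1) is assumed, and it implies (H2) with $\sigma=1/\alpha$. In case (b), the choice $\theta=0$ gives (H1). The choice $\theta=\beta\wedge\bar\alpha$ gives (H2) with $\sigma=(1-\delta\theta)/\alpha<1$, because $|y|^\beta\wedge1\le|y|^\theta$.

In both cases $\beta>\gamma+1-\alpha$, so it remains to check that $2\gamma\ge\alpha$. Put $\Psi(\xi)=\int(1-\cos\xi\cdot z)\,\nu_1(dz)$. Applying (H1) to $f(x)=\cos\xi\cdot x$ gives

$$|\xi|e^{-t\Psi(\xi)}\le Kt^{-1/\alpha}.$$

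For large $|\xi|$, take $t=(eK/|\xi|)^\alpha$ to get $\Psi(\xi)\ge(|\xi|/(eK))^\alpha$. On the other hand, (2) and $\nu_1\le\nu+\mu$ give $\Psi(\xi)=O(|\xi|^{2\gamma})$ as $|\xi|\to\infty$. Hence $2\gamma\ge\alpha$, and $\beta>1-\alpha/2$. ∎

## 3. A gradient estimate for smooth drifts

In Sections 3–5, $b$ satisfies $\|b\|_{C^\beta}\le B$ and is *smooth*, meaning that all its $x$-derivatives exist and are bounded on $[0,1]\times\mathbb R^d$.

Let $\phi_{s,t}$ be the flow of the random ODE $\dot y_t=b_t(y_t+Z_t)$, and let $J_{s,t}=\nabla\phi_{s,t}$. The solution of (1) is

$$X_{s,t}(x)=\phi_{s,t}(x-Z_s)+Z_t.$$

The map $X_{s,t}$ depends only on the increments of $Z$ on $[s,t]$, so it is independent of $\mathcal F_s$. By ODE theory, all spatial derivatives of $\phi_{s,t}$ are bounded and $J_{s,t}(x)$ is Lipschitz in $(s,t,x)$, with deterministic bounds. These bounds depend on derivatives of $b$. We use them only qualitatively, for instance to differentiate under expectations.

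For every Lipschitz curve $y$, the function $r\mapsto\phi_{r,t}(y_r)$ is Lipschitz, and

$$\frac{d}{dr}\phi_{r,t}(y_r)=J_{r,t}(y_r)\big(\dot y_r-b_r(y_r+Z_r)\big)\quad\text{for a.e. }r\le t. \tag{5}$$

Indeed, its increment over $[r,r']$ is $\phi_{r',t}(y_{r'})-\phi_{r',t}(\phi_{r,r'}(y_r))$, and

$$y_{r'}-\phi_{r,r'}(y_r)=\int_r^{r'}\big(\dot y_v-b_v(y_v+Z_v)\big)\,dv+O\big((r'-r)^2\big).$$

So (5) follows from Lebesgue's differentiation theorem.

Put $P_{s,t}f(x)=\mathbb Ef(X_{s,t}(x))$.

**Lemma 2.** *Suppose $Z=L$. There is $h\in(0,1)$, depending only on $d,\alpha,\beta,\sigma,K,B$, such that for $0<t-s\le h$ and $f\in C_b^\infty$,*

$$\|\nabla P_{s,t}f\|_\infty\le C(t-s)^{\kappa-1}[f]_\beta, \tag{6}$$

$$\|\nabla P_{s,t}f\|_\infty\le C(t-s)^{-1/\alpha}\|f\|_\infty. \tag{7}$$

*Proof.* Let $\tilde f$ be a mollification of $f$ at scale $\tau^{1/\alpha}$, where $\tau\in(0,1)$. By (H1),

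$$\|\nabla T_\tau f\|_\infty\le\|\nabla\tilde f\|_\infty+K\tau^{-1/\alpha}\|f-\tilde f\|_\infty\le C\tau^{\kappa-1}[f]_\beta. \tag{8}$$

Fix $t$ and write $u_r=P_{r,t}f$. Given $s$ and $x$, let $w$ solve the deterministic ODE $\dot w_r=b_r(w_r)$ with $w_s=x$. For $\xi\in\mathbb R^d$, put $Y_r=w_r+\xi+Z_r-Z_s$. Formula (5) with $y=Y-Z$ gives

$$\frac d{dr}f(X_{r,t}(Y_r))=\nabla(f\circ X_{r,t})(Y_r)\cdot\big(b_r(w_r)-b_r(Y_r)\big).$$

Integrate over $[s,m]$, where $s<m\le t$, and take expectations. Since $X_{r,t}$ is independent of $Y_r$,

$$u_s(x+\xi)=T_{m-s}u_m(w_m+\xi)+\int_s^mT_{r-s}g_r(\xi)\,dr,$$

where $g_r(z)=\nabla u_r(w_r+z)\cdot(b_r(w_r+z)-b_r(w_r))$. Note that

$$|g_r(z)|\le2B\|\nabla u_r\|_\infty(|z|^\beta\wedge1).$$

Differentiate at $\xi=0$, use (H2), and take the supremum over $x$:

$$\|\nabla u_s\|_\infty\le\|\nabla T_{m-s}u_m\|_\infty+2BK\int_s^m(r-s)^{-\sigma}\|\nabla u_r\|_\infty\,dr. \tag{9}$$

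We use (9) with two choices of parameters.

- For (6), take $m=t$, $a=1-\kappa$ and $F=[f]_\beta$.
- For (7), take $m=(s+t)/2$, $a=1/\alpha$ and $F=\|f\|_\infty$.

By (8) and (H1) respectively, the first term on the right of (9) is at most $CF(t-s)^{-a}$. In both cases

$$\int_s^m(r-s)^{-\sigma}(t-r)^{-a}\,dr\le C(t-s)^{1-\sigma-a}.$$

Hence the finite number $M=\sup_{s:\,0<t-s\le h}(t-s)^a\|\nabla u_s\|_\infty$ satisfies $M\le CF+Ch^{1-\sigma}M$. Choose $h$ so that $Ch^{1-\sigma}\le1/2$. ∎

## 4. A Gronwall lemma for conditional increments

**Lemma 3.** *Let $p\ge2$, $\lambda\in(1/2,1]$, $q\ge0$ and $\Gamma,h>0$. Let $(A_t)_{t\in[s,1]}$ be a bounded adapted process in a Euclidean space, whose paths are Lipschitz with some deterministic constant $\ell$. Suppose that*

$$\|\mathbb E_r(A_t-A_r)\|_p\le\Gamma(t-r)^\lambda(\|A_r\|_p+q)\qquad\text{whenever }0\le t-r\le h.$$

*Then*

$$\|A_t-A_r\|_p\le C(t-r)^\lambda(\|A_s\|_p+q)\qquad\text{for all }s\le r\le t\le1,$$

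*where $C=C(p,\lambda,\Gamma,h)$ does not depend on $\ell$.*

*Proof.* Put $a(r,t)=q+\sup_{v\in[r,t]}\|A_v\|_p$. Fix $r<t$ with $t-r\le h$. Divide $[r,t]$ into $2^n$ equal intervals $[u,v]$, and set

$$S_n=\sum_{[u,v]}\mathbb E_u(A_v-A_u).$$

Then $A_t-A_r-S_n$ is a sum of $2^n$ martingale differences, each bounded by $2\ell\,2^{-n}$. By (4), $S_n\to A_t-A_r$ in $L^p$.

Writing $m$ for the midpoint of $[u,v]$, we have

$$S_{n+1}-S_n=\sum_{[u,v]}(\mathbb E_m-\mathbb E_u)(A_v-A_m).$$

This is again a sum of $2^n$ martingale differences. Each has $L^p$ norm at most $2\|\mathbb E_m(A_v-A_m)\|_p\le2\Gamma2^{-n\lambda}(t-r)^\lambda a(r,t)$. By (4),

$$\|S_{n+1}-S_n\|_p\le C2^{-n(\lambda-1/2)}(t-r)^\lambda a(r,t).$$

Sum over $n$ and add the assumed bound on $S_0$:

$$\|A_t-A_r\|_p\le C_1(t-r)^\lambda a(r,t). \tag{10}$$

Choose $h_1\le h$ with $C_1h_1^\lambda\le1/2$. Then (10) gives $a(r,t)\le2(\|A_r\|_p+q)$ whenever $t-r\le h_1$. Iterating, $a(s,1)\le2^{\lceil1/h_1\rceil}(\|A_s\|_p+q)$. The conclusion follows from (10) if $t-r\le h$, and directly from this bound otherwise. ∎

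## 5. Moments of the Jacobian

Let $\Delta=\{(s,t):0\le s\le t\le1\}$, and set

$$\lambda=\frac{\kappa}{2}+\frac14\in\Big(\frac12,\kappa\Big),\qquad\varepsilon=\frac{\kappa-\lambda}{\kappa+1/\alpha}\in\Big(0,\frac14\Big).$$

**Proposition 4.** *Let $Z$ be as in Theorem 1 and let $b$ be smooth. For $p\ge2$, $(s,t),(s',t')\in\Delta$ and $x,x'\in\mathbb R^d$,*

$$\|J_{s,t}(x)-J_{s',t'}(x')\|_p\le C\big(|s-s'|+|t-t'|+|x-x'|\big)^\varepsilon. \tag{11}$$

*Proof.* In Steps 1–3 we assume $Z=L$.

**Step 1: from the mean to all moments.** Put $G_{s,t}(x)=\mathbb E\nabla X_{s,t}(x)-I$. Differentiating (1) gives $G_{s,t}=\int_s^t\nabla P_{s,r}b_r\,dr$. So by (6),

$$\|G_{s,t}\|_\infty\le C(t-s)^\kappa\qquad(t-s\le h). \tag{12}$$

Let $\xi$ be $\mathcal F_s$-measurable and let $s\le r\le t$. By the chain rule,

$$J_{s,t}(\xi)=\nabla X_{r,t}\big(\phi_{s,r}(\xi)+Z_r\big)\,J_{s,r}(\xi).$$

Since $X_{r,t}$ is independent of $\mathcal F_r$, we obtain the key identity

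$$\mathbb E_r\big(J_{s,t}(\xi)-J_{s,r}(\xi)\big)=G_{r,t}\big(\phi_{s,r}(\xi)+Z_r\big)\,J_{s,r}(\xi). \tag{13}$$

By (12) and (13), Lemma 3 applies to $A_t=J_{s,t}(\xi)$ with exponent $\kappa$ and $q=0$. As $A_s=I$, we get for every $p\ge2$

$$\|J_{s,t}(\xi)-J_{s,r}(\xi)\|_p\le C(t-r)^\kappa,\qquad\|J_{s,t}(\xi)\|_p\le C. \tag{14}$$

**Step 2: $G$ is Hölder continuous.** Let $0<\tau\le t-s\le h$ and $r=s+\tau$. The chain rule and independence give

$$G_{s,t}(x)=P_{s,r}G_{r,t}(x)+\mathbb E\Big[\big(I+G_{r,t}(X_{s,r}(x))\big)\big(\nabla X_{s,r}(x)-I\big)\Big].$$

By (7) and (12), the first term has Lipschitz constant at most $C\tau^{-1/\alpha}$. By (12), and (14) with $\xi=x-Z_s$, the second term is bounded by $C\tau^\kappa$. Thus

$$|G_{s,t}(x)-G_{s,t}(x')|\le C\big(\tau^{-1/\alpha}|x-x'|+\tau^\kappa\big).$$

By (12), this also holds for $\tau>t-s$. For $x\ne x'$, choose $\tau$ with $\tau^{\kappa+1/\alpha}=|x-x'|$ and use (12) once more:

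$$|G_{s,t}(x)-G_{s,t}(x')|\le C\min(\tau,t-s)^\kappa\le C(t-s)^\lambda|x-x'|^\varepsilon. \tag{15}$$

**Step 3: proof of (11) for $Z=L$.** Assume $s\le s'$ and put $\rho=s'-s+|x-x'|$. By (14), we may assume $t=t'$ and $\rho\le1$.

The point $\xi=\phi_{s,s'}(x)$ is $\mathcal F_{s'}$-measurable, and $|\xi-x'|\le C\rho$. For $r\ge s'$, put $U_r=\phi_{s,r}(x)+Z_r$ and $U'_r=\phi_{s',r}(x')+Z_r$. Then

$$U_r-U'_r=\int_0^1J_{s',r}\big(x'+v(\xi-x')\big)(\xi-x')\,dv,$$

so $\|U_r-U_r'\|_{2p}\le C\rho$ by (14).

Now let $A_t=J_{s,t}(x)-J_{s',t}(x')$ for $t\in[s',1]$. By (13),

$$\mathbb E_r(A_t-A_r)=G_{r,t}(U_r)A_r+\big(G_{r,t}(U_r)-G_{r,t}(U'_r)\big)J_{s',r}(x').$$

By (12), (14), (15) and Hölder's inequality,

$$\|\mathbb E_r(A_t-A_r)\|_p\le C(t-r)^\lambda\big(\|A_r\|_p+\rho^\varepsilon\big)\qquad(t-r\le h).$$

Also $\|A_{s'}\|_p=\|J_{s,s'}(x)-I\|_p\le C\rho^\kappa$. Lemma 3 now gives $\|A_t\|_p\le C\rho^\varepsilon$.

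**Step 4: general $Z$.** Let $N$ be a compound Poisson process with Lévy measure $\mu$, independent of $Z$. Since $\nu+\mu\ge\nu_1$, the process $Z+N$ has the same law as $L+W$ for some Lévy process $W$ independent of $L$.

Let $\Phi_b(z)$ denote $|J_{s,t}(x)-J_{s',t'}(x')|^p$ as a function of the noise path $z$. From the ODE, $\Phi_b(z+w)=\Phi_{b^w}(z)$, where $b^w_r(y)=b_r(y+w_r)$. The drift $b^w$ is smooth and has the same $C^\beta$ norm as $b$. Since $N$ vanishes on $[0,1]$ with probability $e^{-\mu(\mathbb R^d)}$,

$$e^{-\mu(\mathbb R^d)}\,\mathbb E\Phi_b(Z)\le\mathbb E\Phi_b(Z+N)=\mathbb E\Phi_b(L+W)\le\sup_w\mathbb E\Phi_{b^w}(L).$$

Step 3 bounds the right-hand side, which proves (11). ∎

## 6. Proof of Theorem 1

Let $b^n$ be a spatial mollification of $b$ at scale $2^{-n}$. It is smooth, with $\|b^n\|_{C^\beta}\le B$ and $\|b-b^n\|_\infty\le B2^{-n\beta}$. Let $\phi^n$, $J^n$, $X^n$ be the corresponding objects of Section 3.

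Let $H_n(x_0,R)$ be the supremum norm plus the $\varepsilon/2$-Hölder seminorm of $J^n$ on $\Delta\times\{|x-x_0|\le R\}$. Apply (11) and Kolmogorov's criterion to $(s,t,x)\mapsto J^n_{s,s\vee t}(x)$. Since $J^n_{s,s}=I$, we get for all large $p$, and hence for all $p\geq1$,

$$\sup_{n,\,x_0}\|H_n(x_0,R)\|_p\le C_R, \tag{16}$$

where $C_R$ depends on $R$ and the parameters in (3). By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$H_n(0,R)=O(n)\quad\text{as }n\to\infty,\text{ for every }R. \tag{17}$$

Fix a path of $Z$ satisfying (17), and let $D_R=\{|x|\le R\}$. The $O(\cdot)$ bounds below may depend on this path and on $R$, but are uniform in $(s,t)\in\Delta$ and $x\in D_R$.

**Existence and uniqueness.** Subtracting $Z$ turns (1) into the ODE $\dot y_t=b_t(y_t+Z_t)$. Its right-hand side is bounded, measurable in $t$ and continuous in $y$. By Carathéodory's theorem, it has a solution from every initial condition.

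Let $y$ be *any* solution with $y_s=x\in D_R$. It stays in $D_{R+B}$. Integrating (5) for the flow $\phi^n$ gives

$$y_t-\phi^n_{s,t}(x)=\int_s^tJ^n_{r,t}(y_r)\,(b_r-b^n_r)(y_r+Z_r)\,dr=O(n2^{-n\beta}). \tag{18}$$

So the solution is unique, and it equals $\phi_{s,t}(x):=\lim_n\phi^n_{s,t}(x)$. Uniqueness gives $\phi_{r,t}\circ\phi_{s,r}=\phi_{s,t}$. Consequently

$$X_{s,t}(x):=\phi_{s,t}(x-Z_s)+Z_t=\lim_nX^n_{s,t}(x)$$

is the only solution of (1) and has the flow property. It inherits the asserted measurability from $X^n_{s,t}(x)$, so it is a strong solution.

**Differentiability.** Let $g=\phi^{n+1}_{s,t}-\phi^n_{s,t}$. On $D_{R+1}$ we have $|g|=O(n2^{-n\beta})$ by (18), and $[\nabla g]_{\varepsilon/2}=O(n)$ by (17). For $x\in D_R$, a unit vector $v$ and $\rho=2^{-n\beta/2}$,

$$|\nabla g(x)v|\le\frac{|g(x+\rho v)-g(x)|}{\rho}+[\nabla g]_{\varepsilon/2}\,\rho^{\varepsilon/2}=O\big(n2^{-n\beta\varepsilon/4}\big).$$

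This is summable in $n$, so $J^n$ converges uniformly on each $\Delta\times D_R$. Hence $\phi_{s,t}$ is $C^1$, and $J_{s,t}(x):=\nabla\phi_{s,t}(x)=\lim_nJ^n_{s,t}(x)$ is continuous in $(s,t,x)$.

**Invertibility.** Fix $R$. Since $J$ is continuous and $J_{r,r}=I$, there is $\tau>0$ such that $|J_{r,r'}-I|\le1/2$ on $D_{R+B}$ whenever $0\le r'-r\le\tau$. Each such $\phi_{r,r'}$ is injective on $D_{R+B}$ and has invertible derivative there.

Trajectories starting in $D_R$ stay in $D_{R+B}$. By the flow property, every $\phi_{s,t}$ is therefore injective on $D_R$, with invertible derivative. As $R$ is arbitrary, $\phi_{s,t}$ is an injective local diffeomorphism of $\mathbb R^d$. Its range is open, and is also closed because $|\phi_{s,t}(x)-x|\le B$. So $\phi_{s,t}$, and with it $X_{s,t}$, is a $C^1$-diffeomorphism of $\mathbb R^d$.

**Moments.** Almost surely $\sup_t|\nabla X_{0,t}(x)|\le\liminf_nH_n(x,1)$. Thus (3) follows from (16) and Fatou's lemma. ∎

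## 7. Remarks

**Stable-type noise.** Suppose only that $\nu(dz)\ge c|z|^{-d-\alpha}dz$ on the unit ball. Take $\nu_1=c|z|^{-d-\alpha}dz$, and let $\mu$ be its restriction to $\{|z|>1\}$. Then $L$ is Brownian motion time-changed by an $\alpha/2$-stable subordinator $S$. Its density $q_t$ is therefore a mixture of Gaussians, and

$$\int|y|^\theta|\nabla q_t(y)|\,dy\le C\,\mathbb ES_t^{(\theta-1)/2}=C't^{(\theta-1)/\alpha}\qquad(0\le\theta\le1).$$

This gives (H1) and (H2), so Theorem 1 applies for every $\beta>1-\alpha/2$. The corresponding corollary in [CSZ] also assumes an upper bound $c_2|z|^{-d-\alpha_2}$ on the density of $\nu$, and requires $\beta>1+\alpha_2/2-\alpha$.

**The Bismut formula.** By Section 6 and the uniform integrability given by (16), $X^n_{0,t}(x)\to X_{0,t}(x)$ almost surely and

$$\mathbb E\sup_t|\nabla X^n_{0,t}(x)-\nabla X_{0,t}(x)|^p\to0\qquad(p\ge1).$$

These are the convergence statements from which [CSZ] deduce their Bismut formula, starting from the known formula for smooth drifts. That deduction applies unchanged.

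**Scope.** For $\alpha>1$, (H2) follows from (H1). For $\alpha\le1$ it is an additional hypothesis, as is its counterpart in Theorem A. We do not claim to recover the results of [CZZ] on multiplicative noise, or on singular Lévy measures with arbitrarily small $\alpha$.
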